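\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\alg}{{\mathfrak A}}
\newcommand{\Fo}{{\mathfrak F}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\infspec}{infspec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Infrared representations at arbitrary coupling]
{Coherent infrared representations in non-relativistic QED at arbitrary coupling}
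\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dressed one-electron states in translation-invariant non-relativistic QED with
massless photons, for spin $0$ or $\frac12$, any finestructure constant and any ultraviolet
cutoff. Let $E(p)$ be the lowest energy at total momentum $p$. We prove that, at every
$p\neq0$ where $E$ is differentiable and $|\nabla E(p)|<1$, all limits of minimizing sequences
determine the coherent representation with velocity $\nabla E(p)$, and are given by density
matrices on one finite-dimensional space. Neither a bound on the renormalized mass nor an
energy inequality is assumed. For spin $0$, this covers the unit ball up to countably many
spheres. It also covers a ball around $p=0$ without exception, in which the state is unique
and $E$ is of class $C^1$. The main ingredient is an estimate showing that the infrared
fluctuations of the velocity, if they tend to zero at all, do so at a power rate.
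\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

This paper is about a single non-relativistic electron, of spin $0$ or $\frac12$, which is
minimally coupled to the quantized electromagnetic field. The interaction has a fixed
ultraviolet cutoff, and its strength is the finestructure constant $\alpha$. Let $H(p)$ be
the Hamiltonian at total momentum $p$, and $E(p)$ the infimum of its spectrum. If
$\nabla E(p)$ exists and is not zero, then $H(p)$ has no ground state in Fock space
\cite{HH}. One therefore takes limits of approximate ground states on the $C^*$-algebra
$\alg$ generated by the photons of energy $\geq\rho$, $\rho>0$, and asks which
representations of $\alg$ they determine.

For Nelson's model, this problem goes back to Fr\"ohlich \cite{Fr1,Fr2}. For QED, Chen and
Fr\"ohlich \cite{CF} showed that, for small $\alpha$ and $|p|<\frac13$, a subsequence of
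infrared-regularized ground states converges, and that the limit determines a coherent
representation. Their proof rests on the bounds on the renormalized mass in \cite{BCFS,Ch}.
Chen, Fr\"ohlich and Pizzo \cite{CFP} removed the subsequence for spin $0$ and small
$\alpha$, by the iterative method of \cite{Pi}; see also \cite{FP,KM}.

To our knowledge, the strongest result at arbitrary coupling is due to Hasler and Siebert
\cite{HS2}; see \cite{HS1} for $p=0$ and \cite{HHS} for Nelson's model. They prove that the
coherently transformed Hamiltonian has a ground state for \emph{almost all} $|p|<1$, and
obtain it along a subsequence of photon masses. The restriction on $p$ arises because
second derivatives of the energy are needed. For spin $\frac12$, they also assume the energy
inequality $E(p)\geq E(0)$ for small photon masses, which is not known at large coupling.
Recent non-perturbative work on the effective mass \cite{Fu} leaves the regularity of $E$ open.

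We prove the following, for all $\alpha$.
\begin{itemize}
\item[(1)] The coherent representation is obtained at \emph{every} $p\neq0$ at which
$\nabla E(p)$ exists and $|\nabla E(p)|<1$. These are all the non-zero momenta at which this
representation is defined. In particular, the null set of \cite{HS2} is reduced to the
corners of $E$, which lie on countably many spheres.
\item[(2)] No energy inequality is used. For spin $\frac12$, this gives an unconditional
result at large coupling.
\item[(3)] The result does not depend on an infrared regularization. The limits of all
minimizing sequences are density matrices on the ground state space of the transformed
Hamiltonian, and this space is finite-dimensional.
\item[(4)] For spin $0$, there are no exceptional momenta in a ball around the origin. In
this ball, $E$ is of class $C^1$, and every minimizing sequence converges to the same state.
\end{itemize}

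The difficulty is the following. After the coherent transformation, the expected number of
photons in a dyadic shell is governed by the squared fluctuation of the electron velocity at
that energy scale. Differentiability of $E$ only says that these fluctuations tend to zero,
whereas we need them to be square summable. We show that, at small scales, a fixed finite
number of levels remains, on which the velocity acts by three matrices. By rotation
symmetry, only the component along $p$ matters. Its coupling to soft photons is marginal, as
in the Ohmic spin-boson model \cite{Sp}. However, this matrix can change from one scale to
the next only if it fails to commute with the energy, or through terms which contract. The
commutator, in turn, expands under the iteration. Since it stays bounded, it must be small of
a power order. Hence the velocity matrix converges at a power rate, and differentiability of
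$E$ identifies the limit as a scalar.

The coherent transformation is that of \cite{Fr1,CF}, and the addition of photons shell by
shell is taken from \cite{Pi,CFP}. The concavity of $E(p)-\frac12p^2$ is also basic in
\cite{HS2}. Multiscale methods for a marginal coupling and for degenerate ground states, at
small coupling, appear in \cite{BBKM} and \cite{HL}, respectively. What we add is a way to
start the iteration without a small coupling constant, and the commutator argument, which
controls an unknown number of levels with no splitting between them.

\section{Definition of the model}

We use units with $\hbar=c=1$ and bare mass $1$. Let $\Fo$ be the symmetric Fock space over
$\hh=L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. The polarization index is suppressed, and
integrals over $k$ include the sum over it. We write
$$
H_f=d\Gamma(|k|)\;,\qquad P_f=d\Gamma(k)\;,\qquad N_f=d\Gamma(1)\;,
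$$
and $\varphi(h)=a(h)+a^*(h)$, $D(h)=e^{a^*(h)-a(h)}$, so that $D(h)^*a(k)D(h)=a(k)+h(k)$.

The fiber Hilbert space is $\cH=\C^d\otimes\Fo$, with $d=1$ for spin $0$ and $d=2$ for spin
$\frac12$. Let $\tau$ be the vector of Pauli matrices if $d=2$, and $\tau=0$ if $d=1$. The
ultraviolet cutoff is a measurable function $\kappa:[0,\infty)\to[0,1]$ of compact support
which equals $1$ near $0$. With real polarization vectors $\varepsilon(k)$ and $\alpha\geq0$, put
$$
g(k)=\sqrt\alpha\,\frac{\kappa(|k|)}{|k|^{1/2}}\,\varepsilon(k)\;,\qquad
F(k)=ik\wedge g(k)\;,\qquad Z=\tau\cdot\varphi(F)\;.
$$
The fiber Hamiltonian and its ground state energy are
\begin{equation}
H(p)=\tfrac12\big(p-P_f-\varphi(g)\big)^2+Z+H_f\;,\qquad E(p)=\infspec H(p)\;.
\end{equation}
The form domain is $\cQ=D(|P_f|)\cap D(H_f^{1/2})$. The space $\cD$ of vectors with finitely many
photons of bounded momenta is a form core. We often use the standard bound
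\begin{equation}\label{eq:field}
\|\varphi(h)\psi\|\leq2\,\||k|^{-1/2}h\|\,\|H_f^{1/2}\psi\|+\|h\|\,\|\psi\|\;.
\end{equation}
We quote two results, both valid for all $\alpha$.
\begin{itemize}
\item[(F1)] For every bounded cutoff function of compact support, $H(p)$ is selfadjoint on
$D(P_f^2)\cap D(H_f)$; see \cite[Theorem 3]{HS1}. Hence $\cD$ is an operator core.
\item[(F2)] If $d=1$, then $E(p)\geq E(0)$ for all $p$, and $\ker(H(0)-E(0))$ has dimension at
most one; see \cite[Corollaries 3.6 and 3.8]{Hi}.
\end{itemize}

We call $p$ \emph{regular} if $E$ is differentiable at $p$ and $|\nabla E(p)|<1$. For $p=0$, we
require in addition that $E(q)\geq E(0)-Cq^2$ for some $C$ and all $q$. The following
elementary facts show that regular momenta exist at every coupling.

\begin{lemma}\label{lem:E}
The function $E$ is radial and bounded below, $E(p)-\frac12p^2$ is concave, and
$|E(p)-E(p')|\leq|p-p'|$. All points of the non-empty open set
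$$
\Sigma=\{\,p\;|\;E(p)<\inf E+\tfrac12\,\}
$$
are regular, except possibly the origin and the points of countably many spheres centered at
it. If $d=1$, then $\Sigma$ contains the open unit ball, and $p=0$ is regular.
\end{lemma}

\begin{proof}
$E$ is radial by rotation symmetry, and bounded below by \eqref{eq:field}. The function
$E(p)-\frac12p^2$ is an infimum of affine functions. Let $\psi\in\cD$ be normalized, and let
$h_m\in\hh$ be unit vectors whose supports shrink to a point $k$. Then $\|a^*(h_m)\psi\|\to1$, and
the expectation of $H(p)$ in $a^*(h_m)\psi$ tends to $\la\psi,H(p-k)\psi\ra+|k|$. Thus
$E(p)\leq E(p-k)+|k|$.

A concave function of one variable has at most countably many corners. If $v=\nabla E(p)$
exists, concavity gives $E(p+q)\leq E(p)+v\cdot q+\frac12q^2$. Taking $q=-v$, we get
$v^2\leq2(E(p)-\inf E)$. Finally, $E(p)\leq E(0)+\frac12p^2$ because an even concave function is
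maximal at $0$. Together with (F2), this proves the last claim.
\end{proof}

Next, we define the transformed Hamiltonian. Given $p$ and a velocity $v$ with $|v|<1$, let
\begin{equation}\label{eq:f}
\varpi(k)=|k|-k\cdot v\;,\qquad f_v=\frac{v\cdot g}{\varpi}\;,\qquad G=g+kf_v\;,
\end{equation}
and $u=p-v-\int(kf_v^2+2gf_v)\,dk$. Note that $|f_v|\leq C|k|^{-3/2}$ and $|G|\leq C|k|^{-1/2}$. With
$U=u-P_f-\varphi(G)$ and $T=d\Gamma(\varpi)$, we set
\begin{equation}
K(q)=\tfrac12(U+q)^2+T+Z\;,\qquad e(q)=\infspec K(q)\;.
\end{equation}
By \eqref{eq:field}, $K(q)$ is defined by a closed form on $\cQ$. We write $K=K(0)$, $e=e(0)$,
and $D_\rho=D(f_v\one_{|k|\geq\rho})$ for $\rho>0$.

\begin{lemma}\label{lem:dress}
Let $c_v=v\cdot p-\frac12v^2-\int\varpi f_v^2\,dk$. For fixed $q$ and $0<\rho\leq1$,
\begin{equation}\label{eq:dress}
\pm\big(D_\rho^*H(p+q)D_\rho-K(q)-v\cdot q-c_v\big)\leq C\rho^{1/2}(K(q)+C)
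\end{equation}
as forms on $\cQ$. In particular, $e(q)=E(p+q)-v\cdot q-c_v$.
\end{lemma}

\begin{proof}
Completing the square,
$$
H(p+q)=\tfrac12\big(p-v+q-P_f-\varphi(g)\big)^2+T-\varphi(v\cdot g)+Z+v\cdot(p+q)-\tfrac12v^2\;.
$$
The unitary $D_\rho$ preserves $\cQ$. It leaves $Z$ invariant, since $f_v$ is real and $F$ is
imaginary. With $f_<=f_v\one_{|k|<\rho}$, conjugation by $D_\rho$ maps
\begin{align*}
p-v-P_f-\varphi(g)&\;\mapsto\;U+\varphi(kf_<)+\textstyle\int(kf_<^2+2gf_<)\,dk\;,\\
T-\varphi(v\cdot g)&\;\mapsto\;T-\varphi(\varpi f_<)-\textstyle\int\varpi(f_v^2-f_<^2)\,dk\;.
\end{align*}
By \eqref{eq:field}, all terms containing $f_<$ are bounded by $C\rho^{1/2}(T+1)^{1/2}$.
\end{proof}

\section{Statement of the main Theorems}

Let $\Fo_\rho$ be the Fock space of the photons with $|k|\geq\rho$, let
$\cH_\rho=\C^d\otimes\Fo_\rho$, and let $\alg_\rho$ be the algebra of bounded operators on $\cH_\rho$,
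regarded as operators on $\cH$. Let $\alg$ be the norm closure of $\bigcup_{\rho>0}\alg_\rho$.
This is the algebra of \cite{CF}, with the spin matrices added. The formula
$$
\beta_v(A)=D_\rho^*AD_\rho\;,\qquad A\in\alg_\rho\;,
$$
defines a $*$-automorphism of $\alg$, which shifts $a(k)$ by $f_v(k)$. We call
$\pi_v=\pi_{Fock}\circ\beta_v$ the \emph{coherent representation with velocity} $v$. Up to the sign
convention for the charge, $f_v$ is the kernel found in \cite{CF}.

A sequence of unit vectors $\Psi_m\in\cQ$ is \emph{minimizing} if
$\la\Psi_m,H(p)\Psi_m\ra\to E(p)$. A state $\omega$ on $\alg$ is a \emph{dressed one-electron state
of momentum} $p$ if
$$
\omega(A)=\lim_{m\to\infty}\la\Psi_m,A\Psi_m\ra\;,\qquad A\in\alg\;,
$$
for some minimizing sequence. If the interaction is damped or switched off for $|k|<\sigma$,
the form of $H(p)$ changes by at most $C\sigma^{1/2}(H(p)+C)$. Hence ground states of such
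regularized Hamiltonians, including those used in \cite{CF,CFP}, form minimizing sequences
as $\sigma\searrow0$.

In Theorems \ref{thm:number} and \ref{thm:main}, the spin, $\alpha$ and $\kappa$ are arbitrary,
$p$ is regular, and $v=\nabla E(p)$.

\subsection{The expected photon number}

We shall see that dressed one-electron states are normal on each $\alg_\rho$, so that the
following expectations are defined.

\begin{theorem}\label{thm:number}
Let $N_\rho$ be the number of photons with $|k|\geq\rho$. Every dressed one-electron state $\omega$ of
momentum $p$ satisfies, as $\rho\searrow0$,
\begin{equation}\label{eq:log}
\omega(N_\rho)=8\pi\alpha\Big(\frac{\artanh|v|}{|v|}-1\Big)\log\frac1\rho+O(1)\;,
\end{equation}
where the bracket is $0$ if $v=0$. Moreover, for all $\rho>0$,
\begin{equation}\label{eq:var}
\int_{|k|<\rho}\omega\big((a(k)-f_v(k))^*(a(k)-f_v(k))\big)\,dk\leq C\rho^{1/2}\;.
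\end{equation}
The constants may depend on $p$, $\alpha$ and $\kappa$, but not on $\omega$.
\end{theorem}

\subsection{Infrared representations}

Our main result is the following theorem.

\begin{theorem}\label{thm:main}
Let $\cE_p=\ker(K-e)$.
\begin{itemize}
\item[1.] The space $\cE_p$ is non-zero and finite-dimensional, and it is contained in
$D(N_f^{1/2})$.
\item[2.] Every minimizing sequence has a subsequence along which the states converge on all
of $\alg$. Every dressed one-electron state of momentum $p$ has the form
\begin{equation}\label{eq:state}
\omega(A)=\Tr\big(\varrho\,\beta_v(A)\big)\;,
\end{equation}
where $\varrho$ is a density matrix with range in $\cE_p$. Every such $\varrho$ of rank one
occurs. If $\dim\cE_p=1$, then all minimizing sequences converge to the same state.
\item[3.] Every dressed one-electron state of momentum $p$ is normal on each $\alg_\rho$, and
its GNS representation is quasi-equivalent to $\pi_v$.
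\item[4.] If $v=0$, then $\pi_v=\pi_{Fock}$. If $v\neq0$ and $\alpha>0$, then $\pi_v$ and $\pi_{Fock}$
are disjoint.
\end{itemize}
\end{theorem}

\subsection{Absence of exceptional momenta}

If the multiplicity is that of the spin, differentiability of $E$ propagates to nearby
momenta and couplings.

\begin{theorem}\label{thm:open}
Assume that $\bar p$ is regular for the coupling $\bar\alpha\geq0$, and that $\dim\cE_{\bar p}=d$.
Then, for all $(p,\alpha)$ in a neighborhood of $(\bar p,\bar\alpha)$, the function $E$ is of class
$C^1$ near $p$, $|\nabla E(p)|<1$, and the conclusions of Theorems \ref{thm:number} and
\ref{thm:main} hold, with $\dim\cE_p=d$. In particular, all this is true in the following cases.
\begin{itemize}
\item[(i)] The spin is $0$, $\alpha$ is arbitrary, and $|p|<p_0$, for some $p_0=p_0(\alpha,\kappa)>0$.
\item[(ii)] The spin is $0$ or $\frac12$, $|p|\leq p_1$ with any given $p_1<1$, and
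$\alpha<\alpha_0$, for some $\alpha_0=\alpha_0(p_1,\kappa)>0$.
\end{itemize}
\end{theorem}

\section{Scope of the results}

Let us say what is not proved here. We do not decide whether $E$ has corners at large
coupling, and we make no statement at a corner or where $|\nabla E(p)|=1$. We do not show
that $\nabla E(p)\neq0$ for $p\neq0$. For spin $\frac12$, we do not prove the energy inequality, so
that $\Sigma$ is known to contain the unit ball only when this inequality holds.

The analysis of Compton scattering also uses H\"older continuity of the dressed states in
$p$, which is available for small $\alpha$ \cite{CFP} and is not addressed here. We do not
discuss the local algebras in position space considered in \cite{CF}. Finally, an arbitrary
minimizing sequence need not have a norm convergent subsequence after dressing, as the
particular sequences in \cite{HS2} do. For sharp infrared cutoffs, norm convergence with a
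rate is part of Proposition \ref{prop:main}.

\section{Proofs of Theorems \ref{thm:number} and \ref{thm:main}}

Both theorems follow from the next proposition, which is proved in Section \ref{sec:prop}.
We identify $\cH$ with the tensor product of $\cH_\sigma$ and the Fock space of the photons with
$|k|<\sigma$. The vacuum projection in the second factor is denoted by $P_\Omega$. For a
projection $\Pi$, we write $\Pi^\perp=1-\Pi$.

\begin{proposition}\label{prop:main}
Let $p$ be regular and $v=\nabla E(p)$. There are $r\in(0,1)$, an integer $n\geq1$ and, for large
$j$, orthogonal projections $\Pi_j$ of rank $n$ on $\cH_{\sigma_j}$, where $\sigma_j=r^j$, with the
following properties.
\begin{itemize}
\item[(a)] If $\Pi_\infty$ is the orthogonal projection onto $\cE_p$, then
$\|\Pi_j\otimes P_\Omega-\Pi_\infty\|\leq C\sigma_j^{1/4}$.
\item[(b)] There are numbers $\eta_j\to0$ such that, for all unit vectors $\Phi\in\cQ$,
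$$
\|(\Pi_j^\perp\otimes1)\Phi\|^2\leq C\sigma_j^{-1}\la\Phi,(K-e)\Phi\ra+\eta_j\;.
$$
\item[(c)] For all $\Phi\in\cE_p$ and $\rho>0$, one has
$\int_{|k|<\rho}\|a(k)\Phi\|^2dk\leq C\rho^{1/2}\|\Phi\|^2$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}, parts 1 and 2}

Part 1 follows from (a), (c) and $\cE_p\subset D(H_f^{1/2})$.

Let $\Psi_m$ be minimizing, and $\Phi_m=D_{1/m}^*\Psi_m$. By Lemma \ref{lem:dress},
$\la\Phi_m,(K-e)\Phi_m\ra\to0$. For $A\in\alg_\rho$ and $m\geq1/\rho$, we have
$\la\Psi_m,A\Psi_m\ra=\la\Phi_m,\beta_v(A)\Phi_m\ra$. Let $\varrho_{m,j}$ be the reduced density matrix
of $\Phi_m$ on $\cH_{\sigma_j}$, and put
$$
\widetilde\varrho_{m,j}=\Pi_\infty(\varrho_{m,j}\otimes P_\Omega)\Pi_\infty\;.
$$
For $B\in\alg_{\sigma_j}$, we have $\la\Phi_m,B\Phi_m\ra=\Tr((\varrho_{m,j}\otimes P_\Omega)B)$. The Schwarz
inequality therefore gives
$$
\big|\la\Phi_m,B\Phi_m\ra-\Tr(\widetilde\varrho_{m,j}B)\big|
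\leq2\|B\|\big(\|(\Pi_j^\perp\otimes1)\Phi_m\|+\|\Pi_j\otimes P_\Omega-\Pi_\infty\|\big)\;.
$$
The $\widetilde\varrho_{m,j}$ are positive operators of trace at most $1$ on the finite-dimensional
space $\cE_p$. We pass to a subsequence in $m$ along which
$\widetilde\varrho_{m,j}\to\widetilde\varrho_j$ for every $j$. By (a) and (b),
$$
\limsup_{m\to\infty}\big|\la\Phi_m,B\Phi_m\ra-\Tr(\widetilde\varrho_jB)\big|
\leq C\|B\|\big(\eta_j^{1/2}+\sigma_j^{1/4}\big)\;.
$$
Let $\varrho$ be a limit point of the $\widetilde\varrho_j$. Then $\la\Phi_m,B\Phi_m\ra\to\Tr(\varrho B)$ for
all $B\in\bigcup_\rho\alg_\rho$, and $B=1$ gives $\Tr\varrho=1$. By density, the states defined by
$\Psi_m$ converge on $\alg$ to \eqref{eq:state}.

If $\Phi\in\cE_p$ is a unit vector, then $D_{1/m}\Phi$ is minimizing by Lemma \ref{lem:dress}, and
it yields $\varrho=|\Phi\ra\la\Phi|$. If $\dim\cE_p=1$, there is only one possible limit, so that the
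whole sequence converges.

\subsection{Proof of Theorem \ref{thm:main}, parts 3 and 4}

The algebra $\alg$ is weakly dense in the bounded operators on $\cH$, so $\pi_v$ is irreducible.
By \eqref{eq:state}, the GNS representation of $\omega$ is a finite multiple of $\pi_v$.
Normality on $\alg_\rho$ holds because $\beta_v$ is inner there.

If $v=0$, then $f_v=0$. If $v\neq0$ and $\alpha>0$, then $f_v\notin\hh$. Consider the projection onto
the states without photons in $\{\rho\leq|k|<1\}$. As $\rho\searrow0$, it has a non-zero strong limit
in $\pi_{Fock}$, and it tends strongly to $0$ in $\pi_v$. The two irreducible representations are
therefore inequivalent.

\subsection{Proof of Theorem \ref{thm:number}}

The bound \eqref{eq:var} follows from \eqref{eq:state} and (c). With
$f=f_v\one_{|k|\geq\rho}$, we have $D_\rho^*N_\rho D_\rho=N_\rho+\varphi(f)+\|f\|^2$. The first term has
bounded expectation in $\varrho$, by part 1 of Theorem \ref{thm:main}. The norm of $f_v$ on a
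dyadic shell is bounded uniformly in the shell. Hence (c) gives
$|\Tr(\varrho\,\varphi(f))|\leq C\sum_{l\geq0}2^{-l/4}$. Finally,
$$
\|f\|^2=2\pi\alpha\,v^2\int_{-1}^1\frac{1-x^2}{(1-|v|x)^2}\,dx\;\log\frac1\rho+O(1)\;,
$$
and the integral equals $4|v|^{-3}(\artanh|v|-|v|)$. This proves \eqref{eq:log}.

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

In Sections \ref{ssec:cut} and \ref{ssec:levels}, we work under hypotheses weaker than
regularity, which will also serve for Theorem \ref{thm:open}. We assume that
$0<\theta\leq\frac16$, $|v|\leq1-\theta$, and
\begin{align}
E(p-k)+|k|-E(p)&\geq6\theta|k|&&\text{for all }k\;,\label{eq:A1}\\
E(p+q)-E(p)-v\cdot q&\geq-\delta|q|&&\text{for }|q|\leq s_0\;,\label{eq:A2}
\end{align}
with some $\delta,s_0>0$.

If \eqref{eq:A2} holds with $|v|+\delta<1$, then \eqref{eq:A1} holds for some $\theta$. Indeed, the
left side of \eqref{eq:A1} is non-decreasing along rays, by Lemma \ref{lem:E}. It is thus at
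least $(1-|v|-\delta)\min\{|k|,s_0\}$, and it is also at least $|k|-(E(p)-\inf E)$. At a regular
$p$, with $v=\nabla E(p)$, we can therefore fix $\theta$, and then \eqref{eq:A2} holds for every
$\delta>0$, with $s_0$ depending on $\delta$.

In these two subsections, $c$, $C$ and $\delta_0$ denote positive constants depending only on
$\theta$, $\kappa$ and upper bounds for $\alpha$ and $|p|$. We assume that $\delta\leq\delta_0$. The
parameter $\sigma>0$ is always below a threshold which may depend, in addition, on $\delta$ and
$s_0$. Form inequalities are proved on $\cD$ and extended by closure.

We have $\theta|k|\leq\varpi(k)\leq2|k|$. By Lemma \ref{lem:dress}, the hypotheses imply
\begin{equation}\label{eq:A}
e(-q)-e+(1-3\theta)\varpi(q)\geq0\quad\text{for all }q\;,\qquad
e(q)-e\geq-\delta|q|\quad\text{for }|q|\leq s_0\;.
\end{equation}

\subsection{Hamiltonians with an infrared cutoff}\label{ssec:cut}

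Let $U_\sigma$, $T_\sigma$, $Z_\sigma$ be the operators on $\cH_\sigma$ obtained from $U$, $T$, $Z$ by
keeping only the photons with $|k|\geq\sigma$. The constant $u$ is not changed. Put
$$
K_\sigma(q)=\tfrac12(U_\sigma+q)^2+T_\sigma+Z_\sigma\;,\qquad e_\sigma(q)=\infspec K_\sigma(q)\;,
$$
and $K_\sigma=K_\sigma(0)$, $e_\sigma=e_\sigma(0)$, $L_\sigma=K_\sigma-e_\sigma$. The value $\sigma=0$ refers to the
operators without cutoff. By \eqref{eq:field}, $|e_\sigma|\leq C$ and
\begin{equation}\label{eq:apriori}
(U_\sigma+q)^2+T_\sigma\leq2K_\sigma(q)+C\;.
\end{equation}

For $0\leq\sigma'<\sigma$, the space $\cH_{\sigma'}$ is the tensor product of $\cH_\sigma$ and the Fock space
of the shell $\{\sigma'\leq|k|<\sigma\}$. We omit tensor factors $1$ from now on. Let $t$, $P$, $\phi$
and $z$ be the contributions of the shell to $T$, $P_f$, $\varphi(G)$ and $Z$, and let $X=P+\phi$.
Then $U_{\sigma'}=U_\sigma-X$, and
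\begin{equation}\label{eq:shell}
\|\phi\psi\|\leq C\sigma^{1/2}\|(t+\sigma)^{1/2}\psi\|\;,\qquad\pm z\leq C\sigma(t+\sigma)\;,\qquad
\pm X_i\leq C(t+\sigma)\;.
\end{equation}
Since $\varpi$ is subadditive, $t\geq\varpi(P)$. With $V=U_\sigma-P$, we have
\begin{equation}\label{eq:split}
K_{\sigma'}=K_\sigma(-P)+t-{\rm Re}\,V\cdot\phi+\tfrac12\phi^2+z\;,
\end{equation}
where $K_\sigma(-P)$ is defined through the spectral decomposition of $P$.

\begin{lemma}\label{lem:vel}
For all $q$ and $0\leq\sigma'<\sigma$,
\begin{equation}\label{eq:crude}
e_{\sigma'}(q)\leq e_\sigma(q)+C\sigma^2\;,\qquad e_\sigma\leq e+C\sigma\;.
\end{equation}
For every unit vector $\nu\in\R^3$,
\begin{equation}\label{eq:vel}
\pm\nu\cdot U_\sigma\leq\sigma^{-1/2}L_\sigma+2\delta\;.
\end{equation}
If $e(s\nu)-e\geq-C_1s^2$ for all real $s$, then $2\delta$ can be replaced by $(C+C_1)\sigma^{1/2}$.
\end{lemma}

\begin{proof}
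The first inequality follows by using trial vectors $\psi\otimes\Omega$. For the second, take
$\sigma'=0$ in \eqref{eq:split}. By \eqref{eq:shell},
$$
\|V\psi\|\,\|\phi\psi\|\leq\tfrac\theta2\la\psi,(t+\sigma)\psi\ra+C\sigma\|V\psi\|^2\;,
$$
and $V^2=(U+\phi)^2\leq C(K+C)$. Hence
$$
K+C\sigma(K+C)\geq K_\sigma(-P)+(1-\theta)\varpi(P)\;.
$$
It follows that there is a $q$ with $e_\sigma(-q)+(1-\theta)\varpi(q)\leq e+C\sigma$. The first
inequality in \eqref{eq:crude} allows us to replace $e_\sigma(-q)$ by $e(-q)$ here. Then
\eqref{eq:A} gives $2\theta\varpi(q)\leq C\sigma$, so that $|q|\leq C\sigma$. By \eqref{eq:apriori},
$e_\sigma\leq e_\sigma(-q)+C|q|\leq e+C\sigma$.

From \eqref{eq:crude}, we obtain
\begin{equation}\label{eq:shift}
L_\sigma+q\cdot U_\sigma+\tfrac12q^2=K_\sigma(q)-e_\sigma\geq e(q)-e-C\sigma\;.
\end{equation}
The remaining claims follow by taking $q=\mp\sigma^{1/2}\nu$.
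\end{proof}

The next lemma replaces the smallness of $\alpha$. Let $\ell(x)=\min\{x,1\}$.

\begin{lemma}\label{lem:lower}
For $0\leq\sigma'<\sigma$,
\begin{equation}\label{eq:lower}
L_{\sigma'}\geq c\,\big(\ell(L_\sigma)+t\big)-C\delta\sigma\;,\qquad|e_{\sigma'}-e_\sigma|\leq C\delta\sigma\;.
\end{equation}
Moreover, for all $k$,
\begin{equation}\label{eq:photongap}
K_\sigma(-k)+\varpi(k)-e_\sigma\geq2\theta^2|k|\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda(q)=K_\sigma(-q)-e_\sigma+(1-2\theta)\varpi(q)$. We first show that
\begin{equation}\label{eq:Lambda}
\Lambda(q)\geq c|q|\quad\text{for all }q\;,\qquad\Lambda(q)\geq cL_\sigma\quad\text{for }|q|\leq1\;.
\end{equation}
If $|q|\leq\frac12\sigma^{1/2}$, then \eqref{eq:vel} gives
$\Lambda(q)\geq\frac12L_\sigma+(\frac23\theta-2\delta)|q|$, which suffices. If $|q|\geq\frac12\sigma^{1/2}$,
then \eqref{eq:shift} and \eqref{eq:A} give $\Lambda(q)\geq\theta\varpi(q)-C\sigma\geq\frac12\theta^2|q|$. If
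in addition $|q|\leq1$, then, by \eqref{eq:apriori},
$$
L_\sigma=K_\sigma(-q)-e_\sigma+q\cdot(U_\sigma-q)+\tfrac12q^2\leq\Lambda(q)+C|q|(\Lambda(q)+1)\leq C\Lambda(q)\;.
$$
This proves \eqref{eq:Lambda}. It implies \eqref{eq:photongap}, and also
$\Lambda(q)\geq c\,\ell(L_\sigma)$ for all $q$.

It remains to estimate $V\cdot\phi$ in \eqref{eq:split}. Put $\Lambda=\Lambda(P)$, $S=\Lambda+t+\sigma$, and
$\|\psi\|_S=\|S^{1/2}\psi\|$. Let $Q=\one(L_\sigma\leq\sigma^{3/4})$ and $\chi=\one(|P|\leq1)$. Then
\begin{equation}\label{eq:Q}
\|U_\sigma Q\|\leq C\;,\qquad\|QU_\sigma Q\|\leq C\delta\;,\qquad Q^\perp\leq\sigma^{-3/4}\ell(L_\sigma)\;,
\end{equation}
by \eqref{eq:apriori} and \eqref{eq:vel}. We decompose
$$
V\psi=V\chi^\perp\psi-P\chi\psi+U_\sigma Q^\perp\chi\psi+QU_\sigma Q\chi\psi+Q^\perp U_\sigma Q\chi\psi\;.
$$
By \eqref{eq:apriori} and \eqref{eq:Lambda}, the first two terms have norm at most $C\|\psi\|_S$,
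and the third has norm at most $C\sigma^{-3/8}\|\psi\|_S$. The fourth has norm at most
$C\delta\|\psi\|\leq C\delta\sigma^{-1/2}\|\psi\|_S$. These terms are paired with $\phi\psi$, whose norm
is at most $C\sigma^{1/2}\|\psi\|_S$. For the last term, we use that $\phi$ commutes with $Q$ and
$U_\sigma$:
$$
|\la Q^\perp U_\sigma Q\chi\psi,\phi\psi\ra|\leq C\|\phi\chi\psi\|\,\|Q^\perp\psi\|\leq C\sigma^{1/8}\|\psi\|_S^2\;.
$$
Altogether, $\pm{\rm Re}\,V\cdot\phi\leq C\delta S$. Dropping $\phi^2\geq0$ in \eqref{eq:split}, we obtain
$$
K_{\sigma'}-e_\sigma\geq\Lambda+2\theta t-C\delta S\geq\tfrac12\Lambda+\theta t-C\delta\sigma\;,
$$
if $\delta_0$ is small enough. Together with $e_{\sigma'}\leq e_\sigma+C\sigma^2$, this gives
\eqref{eq:lower}.
\end{proof}

\subsection{The low-lying levels}\label{ssec:levels}

For $\sigma>0$, conjugation by $D_\sigma$ turns $K_\sigma(q)$ into a constant plus the restriction to
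$\cH_\sigma$ of a fiber Hamiltonian with cutoff function $\kappa\one_{[\sigma,\infty)}$. Since $D_\sigma$
preserves $D(P_f^2)\cap D(H_f)$, (F1) shows that all $K_\sigma(q)$ are selfadjoint on this domain,
with core $\cD$.

The following lemma is of a known type; compare \cite{Fr2,HS1}. We give a proof by the
pull-through formula, in the spirit of \cite{GLL}.

\begin{lemma}\label{lem:finite}
The projection $Q_0=\one(L_\sigma\leq\theta^2\sigma)$ has finite rank.
\end{lemma}

\begin{proof}
Since $N_f\leq T_\sigma/(\theta\sigma)$ on $\cH_\sigma$, the map ${\bf a}:\psi\mapsto(k\mapsto a(k)\psi)$ is
bounded from $\Ran Q_0$ to $\hh\otimes\cH_\sigma$. For $|k|\geq\sigma$, let
$$
{\mathcal R}(k)=(K_\sigma(-k)+\varpi(k)-e_\sigma)^{-1}\;,\qquad
B(k)=-G(k)\cdot(U_\sigma-\tfrac12k)+\tau\cdot F(k)\;.
$$
The pull-through formula, tested against the core $\cD$, gives
$$
a(k)\psi={\mathcal R}(k)\big(a(k)L_\sigma\psi-B(k)\psi\big)
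$$
for $\psi\in\Ran Q_0$ and almost every $k$. By \eqref{eq:photongap},
$\|{\mathcal R}(k)\|\,\|L_\sigma Q_0\|\leq\frac12$. Iteration therefore yields the norm convergent series
${\bf a}=-\sum_{m\geq0}{\mathcal R}^{m+1}BL_\sigma^mQ_0$.

The kernel of each term is a finite sum of compactly supported $L^2$ functions of $k$ times
norm continuous operator-valued functions of $k$. Approximating the latter by step
functions, we find a projection $\pi$ of finite rank on $\hh$ with
$\|(\pi^\perp\otimes1){\bf a}\|^2\leq\frac14$. Thus every unit vector $\psi\in\Ran Q_0$ satisfies
$\la\psi,d\Gamma(\pi^\perp)\psi\ra\leq\frac14$ and $\la\psi,N_f\psi\ra\leq\|{\bf a}\|^2$. Consider the projection
onto the states with at most $4\|{\bf a}\|^2$ photons, all of them in $\Ran\pi$. It has finite
rank, and its expectation in $\psi$ is at least $\frac12$. Hence it is injective on $\Ran Q_0$.
\end{proof}

We fix the constant $c$ in \eqref{eq:lower}, with $c\leq\theta$, and put $\gamma=\frac12c\theta$. Let
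$0<r\leq\frac c4$ and $\sigma_j=r^j$. We abbreviate the index $\sigma_j$ to $j$. Let
$0=\lambda_1(j)\leq\lambda_2(j)\leq\dots$ be the min-max values of $L_j/\sigma_j$.

For the shell between $\sigma_{j+1}$ and $\sigma_j$, we have $t\geq\theta\sigma_{j+1}$ on the complement
of the vacuum. Hence \eqref{eq:lower} and the min-max principle give
\begin{equation}\label{eq:minmax}
\lambda_i(j+1)\geq\min\{4\lambda_i(j),2\gamma\}-C\delta/r
\end{equation}
for all $i$ and all large $j$. We assume from now on that $\delta\leq\delta_1$, where
$\delta_1\leq\delta_0$ and $C\delta_1/r\leq\frac12\gamma$. Then
\begin{equation}\label{eq:persist}
\lambda_i(j)\geq\gamma\quad\Longrightarrow\quad\lambda_i(j+1)\geq\tfrac32\gamma\;.
\end{equation}
We define
$$
\Pi_j=\one(L_j<\gamma\sigma_j)\;.
$$
The rank of $\Pi_j$ is positive, finite by Lemma \ref{lem:finite}, and non-increasing by
\eqref{eq:persist}. It is therefore equal to some $n\geq1$ for all large $j$. For such $j$, we have
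$\lambda_n(j+1)<\gamma$, so that \eqref{eq:minmax} gives $4\lambda_n(j)\leq\lambda_n(j+1)+C\delta/r$. Consequently,
\begin{equation}\label{eq:flat}
\limsup_{j\to\infty}\lambda_n(j)\leq C\delta/r\;.
\end{equation}

We introduce the weight $W_j=1+L_j/\sigma_j$, the $n\times n$ matrices
$$
h_j=\sigma_j^{-1}L_j\Pi_j\;,\qquad M_{j,i}=\Pi_jU_{j,i}\Pi_j\;,\qquad i=1,2,3\;,
$$
and the three numbers
$$
a_j=\max_i\|M_{j,i}\|\;,\quad b_j=\max_i\|W_j^{-1/2}\Pi_j^\perp U_{j,i}\Pi_j\|\;,\quad
y_j=\max_i\|[h_j,M_{j,i}]\|\;.
$$

By \eqref{eq:lower}, $W_{j+1}\geq\frac12+c\,\ell(L_j)/\sigma_{j+1}$. On $\Ran\Pi_j^\perp$, we have
$\ell(L_j)^{-1}\leq1+(1+\gamma^{-1})\sigma_j^{-1}W_j^{-1}$. Since inversion is operator monotone,
$\Pi_j^\perp W_{j+1}^{-1}\Pi_j^\perp\leq C(\sigma_j+rW_j^{-1})$. With $\|U_j\Pi_j\|\leq C$, this gives
\begin{equation}\label{eq:contract}
\|W_{j+1}^{-1/2}\Pi_j^\perp U_{j,i}\Pi_j\|\leq C_0\big(r^{1/2}b_j+\sigma_j^{1/2}\big)\;,
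\end{equation}
where $C_0$ is \emph{independent of} $r$. We now fix $r$ so small that $4C_0r^{1/4}\leq1$. Thus
$\gamma$, $r$ and $\delta_1$ depend only on the same data as $c$ and $C$.

\subsection{The recursion}

From here to the end of Section \ref{sec:prop}, $p$ is regular and $v=\nabla E(p)$. Constants other
than $C_0$ may depend on $r$ and $p$, and $o(1)$ refers to $j\to\infty$. Since $\delta$ is now
arbitrary, \eqref{eq:vel}, \eqref{eq:lower} and \eqref{eq:flat} show that
\begin{equation}\label{eq:small}
\|W_j^{-1/2}U_{j,i}W_j^{-1/2}\|\,,\;\;\frac{|e_{j+1}-e_j|}{\sigma_j}\,,\;\;\|h_j\|\,,\;\;
a_j\,,\;\;b_j\,,\;\;y_j\;=\;o(1)\;.
\end{equation}
We also have
\begin{equation}\label{eq:comm}
\|[M_{j,i},M_{j,l}]\|\leq C\sigma_j^{1/2}\;.
\end{equation}
Indeed, if $p\neq0$, we choose the third axis along $p$. Then $v$ lies on this axis. For
$q\perp p$, Lemma \ref{lem:E} gives
$$
e(q)-e=E(p+q)-E(p)\geq|p|-|p+q|\geq-\frac{q^2}{2|p|}\;.
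$$
By the last statement of Lemma \ref{lem:vel}, $M_{j,1}$ and $M_{j,2}$ are $O(\sigma_j^{1/2})$. If $p=0$,
the same holds for all three components, by the definition of regularity. This is the only
place where the additional condition at $p=0$ is used.

\begin{lemma}\label{lem:rec}
For all large $j$,
\begin{align}
b_{j+1}&\leq\tfrac12r^{1/4}b_j+C(y_j+\sigma_j^{1/2})\;,\label{eq:rb}\\
y_j&\leq\tfrac12y_{j+1}+o(1)\,b_j+C\sigma_j^{1/2}\;,\label{eq:ry}\\
a_j&\leq a_{j+1}+C(y_j+b_j+\sigma_j^{1/2})\;.\label{eq:ra}
\end{align}
Moreover, with $P_\Omega$ the vacuum projection of the shell between $\sigma_{j+1}$ and $\sigma_j$,
\begin{equation}\label{eq:rP}
\|W_{j+1}^{1/2}\Pi_{j+1}^\perp(\Pi_j\otimes P_\Omega)\|\leq C(a_j+b_j+\sigma_j^{1/2})\;.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$, and mark quantities with index $j+1$ by a prime. In particular,
$U=U_j$ in this proof. Put $w=b+\sigma^{1/2}$.

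\medskip\noindent
\emph{Step 1: The comparison operator.}
Let $\sN$ be $1$ plus the number operator of the shell. Then
$\theta r(\sN-1)\leq t/\sigma\leq2(\sN-1)$, and
$$
\|\sN^mX_i\sN^{-m-1}\|\leq C\sigma\quad(m=0,1)\;,\qquad\|z\sN^{-1}\|\leq C\sigma^2\;.
$$
On the tensor product of $\Ran\Pi$ and the Fock space of the shell, we define
$$
\sH=h+\sigma^{-1}(t-M\cdot X)\;,
$$
with domain $D(\sN)$. The spectrum of $h+t/\sigma$ lies in $[0,\|h\|]\cup[\theta r,\infty)$. Its spectral
projection for the first interval is $R_0=\Pi\otimes P_\Omega$.

On the circle $|\zeta|=\frac12\theta r$, we expand $(\sH-\zeta)^{-1}$ in powers of $M\cdot X$. Since
$a=o(1)$, the Neumann series converges, and $\|\sN^{m+1}(\sH-\zeta)^{-1}\sN^{-m}\|\leq C$ for $m=0,1$.
Thus $\sH$ is selfadjoint, and its spectral projection $R$ for the interior of the circle has
rank $n$. It satisfies
\begin{equation}\label{eq:R}
\|R-R_0\|\leq Ca\;,\qquad\|\sH R\|=o(1)\;,\qquad\|\sN^2R\|\leq C\;,
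\end{equation}
where the last bound follows from $\sN^2R=(\sN^2R\sN^{-1})(\sN R)$. We regard $R$ as a projection on
$\cH_{\sigma'}$.

The matrices $M_i$ commute with $t$ and $X$. Hence, by \eqref{eq:comm},
\begin{equation}\label{eq:HM}
\big\|\big([\sH,M_i]-[h,M_i]\big)\sN^{-1}\big\|\leq C\sigma^{1/2}\;.
\end{equation}
Inserting this in the contour integral for $R$, we obtain
\begin{equation}\label{eq:MR}
\|[M_i,R]\|\leq C(y+\sigma^{1/2})\;.
\end{equation}

\medskip\noindent
\emph{Step 2: Comparison of the projections.}
Let $\sH'=\sigma^{-1}(K'-e_j)$. The space $\Ran\Pi\otimes D(\sN^2)$ lies in the domain of $K'$, and on it
$$
\sH'=\sH+\Gamma\;,\qquad\Gamma=\sigma^{-1}\big(-\Pi^\perp U\cdot X+\tfrac12X^2+z\big)\;.
$$
By \eqref{eq:contract} and \eqref{eq:R},
\begin{equation}\label{eq:Gamma}
\|W'^{-1/2}\Gamma R\|\leq Cw\;.
\end{equation}
By \eqref{eq:small}, $\sH'$ equals $r(W'-1)$ plus a scalar which is $o(1)$. Therefore
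$\|\sH'\Pi'\|=o(1)$, and $W'\leq C\sH'$ on $\Ran\Pi'^\perp$. As in the Davis--Kahan theorem \cite{DK},
we use the identity
$$
\sH'\,\Pi'^\perp R=\Pi'^\perp R\,(\sH R)+\Pi'^\perp\Gamma R\;.
$$
Multiplying by $W'^{-1/2}$, we find $\|W'^{1/2}\Pi'^\perp R\|\leq o(1)\|\Pi'^\perp R\|+Cw$. Thus
\begin{equation}\label{eq:sin}
\|W'^{1/2}\Pi'^\perp R\|\leq Cw\;.
\end{equation}
The same argument applies to
$$
\sH'R_0=R_0hR_0+(\Gamma-\sigma^{-1}M\cdot X)R_0\;,
$$
and proves \eqref{eq:rP}.

Since $R$ and $\Pi'$ both have rank $n$, the map $J=\Pi'R:\Ran R\to\Ran\Pi'$ is bijective, with
$\|J\|\leq1$ and $\|J^{-1}\|\leq1+o(1)$. By \eqref{eq:Gamma} and $\|W'\Pi'\|\leq2$,
\begin{equation}\label{eq:intH}
\|\sH'J-J\sH R\|=\|\Pi'\Gamma R\|\leq Cw\;.
\end{equation}

\medskip\noindent
\emph{Step 3: Transport of the velocity.}
Let $m_i=RM_iR$. From $U_i'=U_i-X_i$ and $J=R-\Pi'^\perp R$, we get
$$
U_i'J-Jm_i=R^\perp M_iR+\Pi^\perp U_iR-X_iR-U_i'\Pi'^\perp R+\Pi'^\perp Rm_i\;.
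$$
We multiply by $W'^{-1/2}$. The first term is bounded by \eqref{eq:MR}, and the second by
\eqref{eq:contract}. The third is $O(\sigma)$. The last two are $o(1)w$, by \eqref{eq:small} and
\eqref{eq:sin}. Hence
\begin{equation}\label{eq:intU}
\|W'^{-1/2}(U_i'J-Jm_i)\|\leq\big(C_0r^{1/2}+o(1)\big)b+C(y+\sigma^{1/2})\;.
\end{equation}
Applying $\Pi'^\perp$ on the left and $J^{-1}$ on the right, we obtain \eqref{eq:rb}, because
$2C_0r^{1/2}\leq\frac12r^{1/4}$. Applying $\Pi'$ instead, we obtain
\begin{equation}\label{eq:intM}
\|M_i'J-Jm_i\|\leq C(y+w)\;.
\end{equation}

\medskip\noindent
\emph{Step 4: Expansion of the commutator.}
The four operators $\sH'\Pi'$, $\sH R$, $M_i'$ and $m_i$ have norm $o(1)$. Therefore \eqref{eq:intH}
and \eqref{eq:intM} imply
$$
\big\|[\sH'\Pi',M_i']\,J-J\,[\sH R,m_i]\big\|\leq o(1)(y+w)\;.
$$
Here $[\sH'\Pi',M_i']=r[h',M_i']$, since $\sH'\Pi'-rh'$ is a multiple of $\Pi'$. Furthermore,
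$$
[\sH R,m_i]=R[\sH,M_i]R=R[h,M_i]R+O(\sigma^{1/2})\;,
$$
by \eqref{eq:HM}. The operator $R_0[h,M_i]R_0$ has the same norm as $[h,M_i]$, and
$\|R-R_0\|=o(1)$. It follows that
$$
ry'\geq(1-o(1))\,y-o(1)\,b-C\sigma^{1/2}\;.
$$
Since $r\leq\frac14$, this proves \eqref{eq:ry}.

\medskip\noindent
\emph{Step 5: Persistence of the eigenvalues.}
Choose $i$ and a unit vector $\psi\in\Ran\Pi$ with $M_i\psi=\mu\psi$ and $|\mu|=a$. Let
$\xi=R(\psi\otimes\Omega)$. Then $\|J\xi\|\geq\frac12$, and
$$
(m_i-\mu)\xi=R\,[M_i,R]\,(\psi\otimes\Omega)\;.
$$
By \eqref{eq:MR} and \eqref{eq:intM}, $\|(M_i'-\mu)J\xi\|\leq C(y+w)$. Hence the selfadjoint matrix
$M_i'$ has an eigenvalue within $C(y+w)$ of $\mu$. This proves \eqref{eq:ra}.
\end{proof}

\subsection{Conclusion of the proof}

Let $b_j^*=\sup_{l\geq j}b_l$. Since $y_j$ is bounded, we can iterate \eqref{eq:ry} towards
$j=\infty$. This gives
$$
y_j\leq o(1)\,b_j^*+C\sigma_j^{1/2}\;.
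$$
We insert this bound in \eqref{eq:rb} and take the supremum over later indices. For large $j$,
the result is $b_{j+1}^*\leq r^{1/4}b_j^*+C\sigma_j^{1/2}$, that is,
$$
\sigma_{j+1}^{-1/4}b_{j+1}^*\leq\sigma_j^{-1/4}b_j^*+C\sigma_j^{1/4}\;.
$$
Hence $b_j+y_j\leq C\sigma_j^{1/4}$. Summing \eqref{eq:ra}, and using $a_j\to0$, we also get
$a_j\leq C\sigma_j^{1/4}$. Now \eqref{eq:rP} becomes
\begin{equation}\label{eq:rate}
\|W_{j+1}^{1/2}\Pi_{j+1}^\perp(\Pi_j\otimes P_\Omega)\|\leq C\sigma_j^{1/4}\;.
\end{equation}

\medskip\noindent
\emph{Proof of} (b). By \eqref{eq:lower} with $\sigma'=0$, and since $\delta$ is arbitrary,
$$
K-e\geq c\gamma\sigma_j\Pi_j^\perp-o(1)\,\sigma_j\;.
$$

\medskip\noindent
\emph{Proof of} (a). Let $\widehat\Pi_j=\Pi_j\otimes P_\Omega$, as a projection on $\cH$. These projections all
have rank $n$, so \eqref{eq:rate} gives $\|\widehat\Pi_{j+1}-\widehat\Pi_j\|\leq C\sigma_j^{1/4}$. Thus
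$\widehat\Pi_j$ converges, at the rate $\sigma_j^{1/4}$, to a projection $\widehat\Pi$ of rank $n$.

On $\Ran\widehat\Pi_j$, the form of $K$ is at most $e_j+\gamma\sigma_j+C\sigma_j^2\leq e+C\sigma_j$. Since the form
is closed, $\Ran\widehat\Pi\subset\cE_p$. Conversely, let $\Phi\in\cE_p$. Then $\Pi_j^\perp\Phi\to0$ by (b).
As for any vector in $\cH$, the component of $\Phi$ containing photons with $|k|<\sigma_j$ tends to
zero. Hence $\widehat\Pi_j\Phi\to\Phi$, and $\widehat\Pi=\Pi_\infty$.

\medskip\noindent
\emph{Proof of} (c). Fix a large $j_0$. For $\Phi_{j_0}\in\Ran\widehat\Pi_{j_0}$, define
$\Phi_{j+1}=\widehat\Pi_{j+1}\Phi_j$. This sequence converges to some $\Phi\in\cE_p$, with
$\|\Phi-\Phi_{j_0}\|\leq\frac12\|\Phi_{j_0}\|$. Since both spaces have dimension $n$, every $\Phi\in\cE_p$
arises in this way. By \eqref{eq:rate},
$$
\|W_{j+1}^{1/2}(\Phi_{j+1}-\Phi_j)\|\leq C\sigma_j^{1/4}\|\Phi\|\;.
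$$
For $l\geq j_0$, let $N^{(l)}$ be the number of photons with $\sigma_{l+1}\leq|k|<\sigma_l$. If $j\geq l$,
then \eqref{eq:lower}, with $\sigma=\sigma_l$ and $\sigma'=\sigma_{j+1}$, gives
$$
N^{(l)}\leq C(1+L_{j+1}/\sigma_l)\leq CW_{j+1}\quad\text{on }\cH_{\sigma_{j+1}}\;.
$$
Since $N^{(l)}\Phi_l=0$, we conclude that
$$
\|(N^{(l)})^{1/2}\Phi\|\leq C\sum_{j\geq l}\sigma_j^{1/4}\|\Phi\|\leq C\sigma_l^{1/4}\|\Phi\|\;.
$$
Summing the squares over $l$ proves (c) for $\rho\leq\sigma_{j_0}$. The number of photons with
$|k|\geq\sigma_{j_0}$ is bounded by $CT$, which gives (c) for larger $\rho$. The proof of Proposition
\ref{prop:main} is complete. \qed

\section{Proof of Theorem \ref{thm:open}}

Let $\partial E(p)$ be the set of all $w\in\R^3$ such that
\begin{equation}\label{eq:super}
E(p+q)\leq E(p)+w\cdot q+\tfrac12q^2\quad\text{for all }q\;.
\end{equation}
By Lemma \ref{lem:E}, this is a non-empty compact subset of the closed unit ball. It consists of
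one point if and only if $E$ is differentiable at $p$. For $w\in\partial E(p+q)$ and any $v$,
\begin{equation}\label{eq:mean}
E(p+q)-E(p)-v\cdot q\geq-\big(|w-v|+\tfrac12|q|\big)|q|\;.
\end{equation}
By \eqref{eq:field}, $E$ is jointly continuous in $(p,\alpha)$. Hence \eqref{eq:super} passes to limits,
and $\partial E(p)$ is upper semicontinuous in $(p,\alpha)$.

\subsection{Uniformity of the hypotheses}

Let $\bar v=\nabla E(\bar p)$, at the coupling $\bar\alpha$. As $(p,\alpha)\to(\bar p,\bar\alpha)$, the set
$\partial E(p)$ shrinks to $\bar v$. By \eqref{eq:mean}, for every $\delta>0$ there are $s_0>0$ and a
neighborhood of $(\bar p,\bar\alpha)$ in which \eqref{eq:A2} holds for all $v\in\partial E(p)$.

We first use this with $\delta=\frac14(1-|\bar v|)$. It gives \eqref{eq:A1} and $|v|\leq1-\theta$ with one
$\theta$ in a whole neighborhood, and so fixes the constants $c$, $C$, $\gamma$, $r$, $\delta_1$ of
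Sections \ref{ssec:cut} and \ref{ssec:levels}. We then use it with a number $\delta_2\leq\frac12\delta_1$,
to be chosen below in terms of these constants. We shrink the neighborhood so that the
diameter of $\partial E(p)$ is at most $\delta_2$.

\subsection{The number of levels}

At $(\bar p,\bar\alpha)$, Section \ref{sec:prop} gives $n=\dim\cE_{\bar p}=d$. By \eqref{eq:persist}, we
have $\lambda_{d+1}(j_0)\geq\frac32\gamma$ there, for some $j_0$ as large as we like. We take $j_0$ so large
that \eqref{eq:persist} holds for $j\geq j_0$ throughout the neighborhood.

The form of $K_{j_0}$ depends continuously on $(p,\alpha,v)$, relative to $K_{j_0}+C$, and so its
min-max values are continuous. In a smaller neighborhood, and for any $v\in\partial E(p)$, we
therefore have $\lambda_{d+1}(j_0)\geq\gamma$. By \eqref{eq:persist}, $\Pi_j$ has rank at most $d$ for all
$j\geq j_0$.

For $d=2$, we use Kramers' theorem, as in \cite{LMS}. Let $\Theta$ be complex conjugation followed by
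$\tau_2$. Then $\Theta^2=-1$, and $\Theta$ commutes with $U_j$ and $K_j$, because $G$ is real and $F$ is
imaginary. Hence $\Pi_j$ has rank $2$, and a selfadjoint operator on $\Ran\Pi_j$ which commutes with
$\Theta$ is a scalar. In both cases, $\Pi_j$ has rank $d$ and
\begin{equation}\label{eq:scalar}
M_{j,i}=\mu_{j,i}\Pi_j\;,\qquad\mu_j\in\R^3\;.
\end{equation}

\subsection{Exclusion of corners}

Suppose that $\partial E(p)$ has diameter $\delta_*>0$, so that $\delta_*\leq\delta_2$. By \eqref{eq:mean} and upper
semicontinuity, \eqref{eq:A2} holds with $\delta=2\delta_*$ and a smaller $s_0$. Let $\sigma=\sigma_j$ with $j$
large, and write $\la\,\cdot\,\ra_\Phi$ for the expectation in a unit vector $\Phi\in\cD$. We claim that
\begin{equation}\label{eq:rigid}
\la K-e\ra_\Phi\leq\delta_*\sigma\quad\Longrightarrow\quad
|\la U\ra_\Phi-\mu_j|\leq C\big(\delta_*^{3/2}+\sigma^{1/8}\big)\;.
\end{equation}

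Indeed, \eqref{eq:lower} with $\sigma'=0$ gives $\la\ell(L_\sigma)+t\ra_\Phi\leq C\delta_*\sigma$. With $Q$ as in
\eqref{eq:Q}, it follows that
$$
\|\Pi_j^\perp\Phi\|\leq C\delta_*^{1/2}\;,\qquad\|Q^\perp\Phi\|\leq C\sigma^{1/8}\;,\qquad
|\la Q\Phi,X\Phi\ra|\leq C\sigma\;.
$$
Since $U=U_\sigma-X$, and since $\|U\Phi\|$ and $\|U_\sigma Q\|$ are bounded, we get
$$
\la U\ra_\Phi=\la QU_\sigma Q\ra_\Phi+O(\sigma^{1/8})\;.
$$
Now $\|QU_\sigma Q\|\leq C\delta_*$ and $\Pi_j\leq Q$. Replacing $\Phi$ by $\Pi_j\Phi$ on the right side thus costs
$O(\delta_*^{3/2})$. Together with \eqref{eq:scalar} and $|\mu_j|\leq C\delta_*$, this proves \eqref{eq:rigid}.

Choose $w_\pm\in\partial E(p)$ with $w_--w_+=\delta_*\nu$, where $|\nu|=1$. For small $s>0$, choose unit
vectors $\Phi_\pm\in\cD$ with $\la K(\pm s\nu)\ra_{\Phi_\pm}\leq e(\pm s\nu)+s^2$. By \eqref{eq:super} and
Lemma \ref{lem:dress},
$$
\la K-e\ra_{\Phi_\pm}\pm s\la\nu\cdot U\ra_{\Phi_\pm}\leq\pm s\,\nu\cdot(w_\pm-v)+s^2\;.
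$$
By \eqref{eq:apriori}, $\|U\Phi_\pm\|\leq C$. Hence $\la K-e\ra_{\Phi_\pm}\leq Cs$, and adding the two
inequalities gives
$$
\la\nu\cdot U\ra_{\Phi_-}-\la\nu\cdot U\ra_{\Phi_+}\geq\delta_*-2s\;.
$$
We apply \eqref{eq:rigid} to both vectors, and let $s\to0$ and then $j\to\infty$. The result is
$\delta_*\leq C\delta_*^{3/2}$. This is impossible if $\delta_2$ was chosen with $C\delta_2^{1/2}<1$.

Thus $E$ is differentiable throughout the neighborhood, with $|\nabla E|\leq1-\theta$. By the concavity
in Lemma \ref{lem:E}, it is of class $C^1$ there. By \eqref{eq:scalar}, the bound \eqref{eq:comm} holds,
also if $p=0$. The proof of Proposition \ref{prop:main} therefore applies, with $n=d$, and
Theorems \ref{thm:number} and \ref{thm:main} follow from it as before.

\subsection{The cases (i) and (ii)}

If $d=1$, then $\bar p=0$ is regular for every $\bar\alpha$, by Lemma \ref{lem:E}. Here $v=0$ and
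$K=H(0)$. By Theorem \ref{thm:main} and (F2), $\dim\cE_0=1$. This proves (i).

If $\bar\alpha=0$, then $E\geq0$, and $E(p)=\frac12p^2$ for $|p|\leq1$. Every $|\bar p|<1$ is regular, with
$K=\frac12P_f^2+T$ and $\cE_{\bar p}=\C^d\otimes\Omega$. Statement (ii) follows by compactness of the ball
$\{|p|\leq p_1\}$. \qed

\end{document}
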